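\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}\def\N{\mathbb{N}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}
\def\AA{\mathcal{A}}\def\EE{\mathcal{E}}\def\II{\mathcal{I}}\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}\def\UU{\mathcal{U}}\def\XX{\mathcal{X}}
\def\md{\mathrm{d}}\def\mm{\mathfrak{m}}\def\one{\mathbf{1}}
\def\pa{\partial}\def\ol{\overline}\def\ep{\epsilon}\def\la{\lambda}
\def\ga{\gamma}\def\om{\omega}\def\Om{\Omega}\def\De{\Delta}\def\de{\delta}

\begin{document}
\title[Quasi-stationary distributions without dissipativity]{Quasi-stationary distributions of multi-dimensional diffusion processes without dissipativity}
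\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lotka--Volterra system with demographic noise and an invertible interaction matrix has exactly one quasi-stationary distribution (QSD), and that this QSD attracts every initial distribution exponentially fast in total variation. The number of species and the signs and strengths of the interactions are arbitrary, and the conditioning is on the absence of extinction and explosion. It suffices that the matrix has no non-negative null vector, and this condition is also necessary if the conclusion is to survive small perturbations of the growth rates. The same convergence holds for individual-based models. For nonlinear systems we replace dissipativity by a criterion on the invariant measures of the flow at infinity.

The main tool is a bounded Lyapunov function, built from a logarithmic function of indefinite sign and a boundary layer whose width depends on the state. We also determine the extinction rate of Volterra's conservative systems in any dimension. It is asymptotically proportional to the noise variance, and both the constant and the limit of the QSDs are given by a variational problem over first integrals.
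\end{abstract}

\subjclass[2020]{Primary 60J60, 60J70; secondary 92D25, 60J27, 37B35}
\keywords{quasi-stationary distribution, Lotka--Volterra system, uniqueness, exponential convergence, Morse decomposition, extinction rate}
\maketitle
\tableofcontents

\section{\bf Introduction}

A finite community eventually loses one of its species. What is observed until then is described by the law of the abundances conditioned on coexistence. The basic model is the Lotka--Volterra system with demographic noise,
\begin{equation}\label{LV}
\md Z^i_t=Z^i_t\Big(r_i-\sum_{j=1}^dc_{ij}Z^j_t\Big)\md t+\sqrt{\ga_iZ^i_t}\,\md W^i_t,\quad i\in\{1,\dots,d\},
\end{equation}
where $r\in\R^d$, $\ga_i>0$, $C=(c_{ij})$ is the interaction matrix, and the $W^i$ are independent Wiener processes. The conditioned law is known to converge when self-limitation is strong enough to drive large populations back \cite{CM10,CV21,HQSY}. This requirement leaves out many natural matrices: Volterra's predator--prey model, food webs whose consumers do not limit themselves, strong mutualism, and random interactions of large variance.

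We show that dissipativity is not needed. For \eqref{LV} it is enough that $C$ be invertible.

We work with a more general class of processes. Let $\UU=(0,\infty)^d$, $|z|=\sum_i|z_i|$ and $D_i=z_i\pa_i$. Let $Z_t$ be the diffusion process in $\UU$ with generator
\begin{equation}\label{gen}
\LL=\XX+\frac12\sum_{i}\ga_i(z)z_i\pa^2_{ii}+\frac12\sum_{i,j}\sigma_{ij}(z)z_iz_j\pa^2_{ij},\qquad \XX=\sum_if_i(z)D_i.
\end{equation}
Here $f=(f_i)$ collects the per-capita growth rates, the $\ga_i$ describe demographic noise, and $\sigma$ describes environmental noise. We call $V\in C^2(\UU)$ \emph{admissible} if all $D_iV$ and $D_iD_jV$ are bounded. The main example is $V=\xi\cdot\log z=\sum_i\xi_i\log z_i$ with $\xi\in\R^d$. Our assumptions are as follows.

\begin{itemize}
\item[\bf(H1)] The functions $f_i$, $\ga_i$, $\sigma_{ij}$ are locally Lipschitz on $\ol\UU$. The $\ga_i$ lie between two positive constants $\underline\ga$ and $\ol\ga$. The matrix $\sigma$ is bounded, symmetric and non-negative definite.
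\item[\bf(H2)] There are $\om\in C^2(\ol\UU)$ with $\om\ge1$, and constants $p>1$, $K>0$, such that for all $i,j$,
\begin{gather*}
|f|\le K\om,\qquad \log^p(2+|z|)\le K\om,\\
(1+z_i)|\pa_i\om|+(1+z_i)(1+z_j)|\pa^2_{ij}\om|\le K\om.
\end{gather*}
\item[\bf(H3)] There are an admissible $V$ and a constant $K$ such that $\XX V\le K-\om$ in $\UU$.
\end{itemize}

The function $\om$ measures the speed of the dynamics; usually $\om=(1+|z|)^m$ with $m>0$. The point of {\bf(H3)} is that $V$ need not tend to $+\infty$ at infinity, and need not be bounded from either side. Large populations may therefore decline, crash or grow.

Let $\tau$ be the lifetime of $Z_t$, that is, the limit of its exit times from an exhaustion of $\UU$ by compact sets. At time $\tau$ a species goes extinct or the process explodes. If $\sum_ip_iz_if_i\le K(1+|z|)$ for some positive weights $p_i$, then there is no explosion and $\tau$ is the first extinction time. Write $P_tg(z)=\E^z[g(Z_t);t<\tau]$ for $g$ in the space $B_b(\UU)$ of bounded Borel functions, with the supremum norm.

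\begin{defn}[Quasi-stationary distribution]
A probability measure $\mu$ on $\UU$ is a \emph{quasi-stationary distribution} (QSD) if $\P^\mu[Z_t\in\cdot\,|\,t<\tau]=\mu$ for all $t\ge0$. In that case $\P^\mu[t<\tau]=e^{-\la t}$ for some $\la\ge0$, called the \emph{extinction rate}.
\end{defn}

\begin{thmx}\label{A}
Assume {\bf(H1)}--{\bf(H3)}. Then the following hold.
\begin{enumerate}
\item $P_t$ is a compact operator on $B_b(\UU)$ for every $t>0$.
\item $Z_t$ has exactly one QSD $\mu_1$. Its extinction rate $\la_1$ is positive.
\item There are constants $K,\rho>0$ and a bounded, continuous, positive function $h$ such that, for every probability measure $\nu$ on $\UU$,
$$
\big\|\P^\nu[Z_t\in\cdot\,|\,t<\tau]-\mu_1\big\|_{TV}\le\frac{K}{\nu(h)}e^{-\rho t},\quad\forall t\ge0.
$$
\end{enumerate}
\end{thmx}

For Lotka--Volterra systems the assumptions reduce to linear algebra. Consider the condition
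\begin{equation}\label{ker}
Cv\ne0\quad\text{for every }v\in\ol\UU\setminus\{0\}.
\end{equation}
It holds in particular when $\det C\neq0$.

\begin{thmx}\label{B}
Let $C$ be a real $d\times d$ matrix and $r\in\R^d$.
\begin{enumerate}
\item If \eqref{ker} holds, then the conclusions of Theorem \ref{A} hold for \eqref{LV}. Moreover, there is $\eta>0$ such that they hold for every system satisfying {\bf(H1)} and
\begin{equation}\label{close}
|f(z)-(r-Cz)|\le\eta(1+|z|),\quad\forall z\in\ol\UU.
\end{equation}
\item If \eqref{ker} fails, then for every $\eta>0$ there is a system with the noise of \eqref{LV} that satisfies {\bf(H1)} and \eqref{close} and has no QSD.
\end{enumerate}
\end{thmx}

Thus \eqref{ker} is necessary and sufficient for a QSD to exist robustly, and existence then comes with uniqueness and global attraction. When \eqref{ker} fails, \eqref{LV} itself may have no QSD (Example \ref{mutual}); we do not classify these exceptional matrices one by one. Theorem \ref{chain} extends the result for \eqref{LV} to individual-based models.

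For nonlinear growth rates, the role of $C$ is taken by the dynamics at infinity. Let $\De=\{\theta\in\ol\UU:|\theta|=1\}$, and suppose that for some $m>0$ and $F\in C^2(\De;\R^d)$,
\begin{equation}\label{hom}
|z|^{-m}f(z)-F(z/|z|)\to0\quad\text{as }|z|\to\infty.
\end{equation}
Put $\bar F(\theta)=\theta\cdot F(\theta)$. The \emph{flow at infinity} is the flow $\varphi_t$ on $\De$ given by $\dot\theta_i=\theta_i(F_i-\bar F)$. We call an invariant probability measure $\pi$ of this flow \emph{neutral} if
$$
\int\bar F\,\md\pi=0\quad\text{and}\quad\int F_i\,\md\pi=0,\quad\forall i.
$$
Recall that disjoint compact invariant sets $M_1,\dots,M_k$ form a \emph{Morse decomposition} if every orbit outside their union has its backward limit set in some $M_i$ and its forward limit set in some $M_j$ with $j<i$.

\begin{thmx}\label{C}
Assume {\bf(H1)} and \eqref{hom}. Suppose that the flow at infinity has a Morse decomposition none of whose sets carries a neutral measure. Then the conclusions of Theorem \ref{A} hold.
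\end{thmx}

For two species this criterion says simply that $F$ does not vanish, and it is sharp in the same sense as \eqref{ker} (Corollary \ref{planar}).

Our last result concerns the duration of coexistence in the absence of self-limitation. Replace $\ga_i$ by $\ep\ga_i$ in \eqref{LV}, so that $1/\ep$ is the scale of the population size. Under \eqref{ker}, let $\mu_\ep$ be the QSD and $\la_\ep$ its extinction rate. Set
$$
\md\mm=\prod_i\frac{\md z_i}{z_i},\qquad \EE(w)=\frac12\sum_i\ga_i\int_\UU z_i(\pa_iw)^2\md\mm.
$$
Let $\II$ be the space of $w\in H^1_{loc}(\UU)$ such that $\XX w=0$ a.e., $\EE(w)<\infty$ and $\int(1+|z|+\sum_iz_i^{-1})w^2\md\mm<\infty$. These are first integrals of the deterministic system. Define
\begin{equation}\label{Lambda}
\Lambda=\inf\big\{\EE(w):w\in\II,\ \|w\|_{L^2(\mm)}=1\big\},\qquad\inf\emptyset=\infty.
\end{equation}
The system is \emph{conservative} if $\operatorname{diag}(p_i)\,C$ is skew-symmetric for some $p_i>0$.

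\begin{thmx}\label{D}
Assume \eqref{ker} and $c_{ii}=0$ for all $i$.
\begin{enumerate}
\item We have $\Lambda\in(0,\infty]$ and $\lim_{\ep\to0}\la_\ep/\ep=\Lambda$.
\item Suppose also that the system is conservative and that $Cz^*=r$ for some $z^*\in\UU$. Then $\Lambda<\infty$, the problem \eqref{Lambda} has a unique non-negative minimizer $w_*$, and $w_*>0$ a.e. Moreover,
$$
\mu_\ep\to\frac{w_*\,\md\mm}{\int w_*\,\md\mm}\quad\text{in total variation as }\ep\to0.
$$
\end{enumerate}
\end{thmx}

So, without self-limitation, the mean lifetime $1/\la_\ep$ under the QSD is at most linear in the population size, whatever the interactions satisfying \eqref{ker}. For conservative systems with a positive equilibrium it is asymptotically linear. Neither integrability nor ergodicity of the flow is assumed.

\textbf{Comparison to existing literature.} One-dimensional population diffusions were treated in \cite{CCLMMS}. Cattiaux and M\'el\'eard \cite{CM10} studied reversible competitive and weakly cooperative systems, and Champagnat and Villemonais \cite{CV21} obtained uniform convergence for irreversible competitive systems. Our starting point is the work of Hening, Qi, Shen and Yi \cite{HQSY}. They assume a Lyapunov function that tends to $+\infty$ on $\ol\UU$, and they obtain uniqueness and convergence for \eqref{LV} when $c_{ii}>0$ and
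$$
-\min_{i\ne j}c_{ij}<\frac1{d-1}\min_ic_{ii}.
$$
Their Assumption (A) with $m>0$, which underlies their uniqueness theorem for ecological models, is the case of {\bf(H2)}--{\bf(H3)} where $\om=(1+|z|)^m$ and all $\xi_i$ are equal and positive. Their existence theorem also covers bounded growth rates, which we do not consider. The results for individual-based models in \cite{CCM19,CV21,CV23,HW20} likewise rest on a drift that pushes large populations back. Demographic noise in predator--prey and random communities is studied from other angles in \cite{PRB26,YWGY26}. We know of no earlier existence or uniqueness theorem for QSDs that allows arbitrary interactions.

Several ingredients come from earlier work. The passage from a Lyapunov estimate to a spectral gap is well understood \cite{CV23,GNW24,Tak19}, and we include a short proof only for completeness. The function $\xi\cdot\log z$, with $\xi$ found by convex separation, appears in the exclusion principle for deterministic Lotka--Volterra systems \cite[Section 5.2]{HS98}. Theorem \ref{C} is modelled on the permanence and coexistence criteria of \cite{Sch00,GH03,HN18}, which use invariant measures on the boundary and positive weights. Here the measures live at infinity and the weights have arbitrary signs. The linear law for one prey and one predator was derived by formal averaging in \cite{PK09}. The variational principle in Theorem \ref{D} is that of Berestycki, Hamel and Nadirashvili \cite{BHN05} for uniformly elliptic operators on bounded domains. We follow their scheme, and the new point is compactness on the unbounded degenerate domain $\UU$.

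\textbf{Overview of proofs.}
\begin{itemize}
\item (A bounded function) At high density, $V$ decreases at speed $\om$, whereas $|V|$ is only of logarithmic size. Hence $G(V)$ still decreases rapidly for a suitable bounded increasing $G$, such as $\arctan$. No sign of $V$ is needed.
\item (A moving boundary layer) The noise adds terms of order $1/z_i$ to $\LL V$, and these have the wrong sign when $\xi_i<0$. They matter only where $z_i\om(z)$ is bounded. There species $i$ dies out at a rate at least of order $\om$. A correction in the variables $z_i\om(z)$ turns this into a differential inequality.
\item (Compactness) Consequently, from any starting point, the process quickly dies or enters a compact set. This makes $P_t$ compact, and Perron--Frobenius theory applies.
\item (Small noise) The same bounded function, used as a multiplier, prevents the QSDs from losing mass at infinity.
\end{itemize}

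Section \ref{pre} collects preliminaries, and Section \ref{lyap} constructs the Lyapunov functions. Theorems \ref{A}--\ref{C} are proved in Section \ref{qsd}, and Theorem \ref{D} in Section \ref{small}. Section \ref{app} contains applications. The letters $K$ and $c$ denote positive constants that may change from line to line.

\section{\bf Preliminaries}\label{pre}

\subsection{The killed semigroup}

Under {\bf(H1)}, the operator $\LL$ is locally uniformly elliptic in $\UU$ with locally Lipschitz coefficients. The kernel $P_t$ is the increasing limit of the Dirichlet heat kernels of smooth bounded domains exhausting $\UU$. Positivity of these kernels and interior parabolic estimates (see e.g. \cite{Fri64,Pin95}) give the following standard facts.
\begin{itemize}
\item[\bf(P1)] The measures $P_t(z,\cdot)$, $t>0$, $z\in\UU$, are non-zero and mutually equivalent. Every non-empty open set has positive measure.
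\item[\bf(P2)] If $\KK\subset\UU$ is compact and $0<t_1<t_2$, then the functions $(s,y)\mapsto P_sg(y)$ with $\|g\|_\infty\le1$ are equicontinuous on $[t_1,t_2]\times\KK$.
\end{itemize}

\subsection{Hitting the absorbing boundary}

\begin{lem}\label{absorb}
Assume {\bf(H1)}. Then $\P^z[\tau<\infty]>0$ for all $z\in\UU$. If $\P^z[\tau=\infty]>0$ for some $z$, then there is no QSD.
\end{lem}
\begin{proof}
Let $u=\sum_i\sqrt{z_i}$. For small $\de>0$,
$$
\LL u=\sum_i\sqrt{z_i}\Big(\frac{f_i}2-\frac{\sigma_{ii}}8\Big)-\sum_i\frac{\ga_i}{8\sqrt{z_i}}\le-1\quad\text{on }\{u<\de\}.
$$
Start in this set, and let $S$ be the first time at which $u(Z_t)=\de$. It\^o's formula gives $\E^z[S\wedge\tau]\le u(z)$ and $\P^z[S<\tau]\le u(z)/\de<1$. Hence $\P^z[\tau<\infty]>0$ on $\{u<\de\}$, and then everywhere by {\bf(P1)}.

The function $q(z)=\P^z[\tau=\infty]$ satisfies $q=P_1q$. If it is positive at one point, then $0<q<1$ everywhere by {\bf(P1)} and the first part. A QSD $\mu$ would satisfy $\mu(q)=\lim_{t\to\infty}e^{-\la t}\in\{0,1\}$, which is impossible.
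\end{proof}

\section{\bf Bounded Lyapunov functions}\label{lyap}

Under {\bf(H2)}, set
$$
\Om=\om+\sum_i\frac1{z_i}.
$$
The sublevel sets of $\Om$ are compact in $\UU$. We may assume that $p\le2$, and we have
\begin{equation}\label{logbound}
\Big(1+\sum_i|\log z_i|\Big)^p\le K\Om.
\end{equation}
In this section we construct a bounded $\Phi\in C^2(\UU)$ such that, for some $\alpha>0$,
\begin{equation}\label{goal}
\LL\Phi\le K-c\,\Om^\alpha\quad\text{in }\UU.
\end{equation}

\subsection{The moving boundary layer}

\begin{prop}\label{main}
Assume {\bf(H1)}--{\bf(H2)}, and put $\alpha=\frac{p-1}{2p}$. For every admissible $V$ there is a bounded $\Phi_V\in C^2(\UU)$, with all $D_i\Phi_V$ bounded, such that
$$
\LL\Phi_V\le K\big(1+(\XX V+\om)^+\big)-c\,\Om^\alpha\quad\text{in }\UU.
$$
In particular, \eqref{goal} holds with $\Phi=\Phi_V$ under {\bf(H3)}.
\end{prop}

We need the following lemma.

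\begin{lem}\label{layer}
Assume {\bf(H1)}--{\bf(H2)}. For every admissible $V$ there are $\kappa>0$ and an admissible $\Psi$ such that
$$
e^{-\Psi}\LL e^{\Psi}\le\kappa(\XX V+\om)-\frac\kappa2\Om+K\quad\text{in }\UU.
$$
\end{lem}
\begin{proof}
Let $A>0$ and $\kappa\in(0,1]$ be parameters, and set
$$
\psi(y)=\frac12e^{-Ay},\qquad y_j=z_j\om(z),\qquad
\Psi=\kappa V-\sum_j\int_{y_j}^\infty\frac{\psi(s)}s\,\md s.
$$
Since $0<\psi\le\frac12$ and $|y\psi'(y)|\le\frac12$, the constants in Steps 1 and 2 do not depend on $A$ or $\kappa$.

\medskip
\paragraph{\bf Step 1} We compute the derivatives of $\Psi$. Put $\om_i=D_i\log\om$. By {\bf(H2)}, all $D_k\om_i$ are bounded, and
$$
|\om_i|+|D_i\om_i|\le K(z_i\wedge1).
$$
Since $D_i\log y_j=\de_{ij}+\om_i$, we have
\begin{align*}
D_i\Psi&=\kappa D_iV+\sum_j\psi(y_j)(\de_{ij}+\om_i),\\
D_kD_i\Psi&=\kappa D_kD_iV+\sum_j\Big[y_j\psi'(y_j)(\de_{kj}+\om_k)(\de_{ij}+\om_i)+\psi(y_j)D_k\om_i\Big].
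\end{align*}
Thus $\Psi$ is admissible, and
$$
D_i\Psi=\psi(y_i)+O(\kappa)+O(z_i\wedge1),\qquad D_i^2\Psi=-Ay_i\psi(y_i)+O(\kappa)+O(z_i\wedge1).
$$
As $\psi^2\le\psi/2$, it follows that
\begin{equation}\label{second}
D_i^2\Psi-D_i\Psi+(D_i\Psi)^2\le-Ay_i\psi(y_i)-\tfrac12\psi(y_i)+K\kappa+Kz_i.
\end{equation}
Moreover, $|f|\le K\om$ gives a constant $K_1>0$ such that
\begin{equation}\label{first}
\XX\Psi\le\kappa\XX V+K_1\om\sum_i\psi(y_i).
\end{equation}

\medskip
\paragraph{\bf Step 2} We have $z_i\pa_{ii}^2=z_i^{-1}(D_i^2-D_i)$ and $z_iz_j\pa^2_{ij}=D_iD_j-\de_{ij}D_i$. The environmental term in $e^{-\Psi}\LL e^\Psi$ is therefore bounded, and
$$
e^{-\Psi}\LL e^\Psi\le\XX\Psi+\sum_i\frac{\ga_i}{2z_i}\big(D_i^2\Psi-D_i\Psi+(D_i\Psi)^2\big)+K.
$$
Insert \eqref{second} and \eqref{first}, and use $y_i/z_i=\om$. For some $K_2>0$ we obtain
$$
e^{-\Psi}\LL e^\Psi\le\kappa\XX V+\Big(K_1-\frac{\underline\ga A}2\Big)\om\sum_i\psi(y_i)+\sum_i\frac1{z_i}\Big(K_2\kappa-\frac{\underline\ga}4\psi(y_i)\Big)+K.
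$$

\medskip
\paragraph{\bf Step 3} We choose the parameters. Take $A=2K_1/\underline\ga$, which removes the second term. Put $y_*=2d(K_2+1)$, and take $\kappa$ so small that $(K_2+1)\kappa\le\underline\ga\psi(y_*)/4$.

If $y_i\le y_*$, the $i$th term of the last sum is at most $-\kappa/z_i$. If $y_i>y_*$, then $1/z_i<\om/y_*$, and this term is at most
$$
\frac{K_2\kappa}{z_i}=-\frac\kappa{z_i}+\frac{(K_2+1)\kappa}{z_i}\le-\frac\kappa{z_i}+\frac{\kappa\om}{2d}.
$$
Summing over $i$ gives $e^{-\Psi}\LL e^\Psi\le\kappa\XX V+\frac\kappa2\om-\kappa\sum_iz_i^{-1}+K$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $q=(1+p)/2\in(1,2)$ and $G(s)=\int_0^s(1+u^2)^{-q/2}\md u$. Then $G$ is bounded, $0<G'\le1$ and $G''\le G'$. Put $\Phi_V=G(\Psi)$, with $\Psi$ from Lemma \ref{layer}. If $a$ denotes the diffusion matrix of $\LL$, then
$$
\LL\Phi_V=G'(\Psi)\LL\Psi+\tfrac12G''(\Psi)\,\nabla\Psi\cdot a\nabla\Psi\le G'(\Psi)\,e^{-\Psi}\LL e^\Psi.
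$$
Being admissible, $\Psi$ is Lipschitz in the variables $\log z_i$. By \eqref{logbound}, $1+|\Psi|\le K\Om^{1/p}$, and so $G'(\Psi)\Om\ge c\,\Om^{1-q/p}=c\,\Om^\alpha$. The result now follows from Lemma \ref{layer}.
\end{proof}

\subsection{Gluing along a Morse decomposition}

Because the functions $\Phi_V$ are bounded, they can be glued together even when the functions $V$ are far apart.

\begin{prop}\label{glue}
Under the assumptions of Theorem \ref{C}, {\bf(H2)} holds with $\om=(1+|z|)^m$, and there is a bounded $\Phi\in C^2(\UU)$ satisfying \eqref{goal}.
\end{prop}
\begin{proof}
The first claim is clear. Let $\vartheta:\ol\UU\to\De$ be smooth and equal to $z/|z|$ for $|z|\ge1$. Write $Y$ for the derivative along the flow at infinity. For $g\in C^2(\De)$, the function $g\circ\vartheta$ is admissible, its gradient is $O((1+|z|)^{-1})$, and
\begin{equation}\label{angular}
\LL(g\circ\vartheta)=\XX(g\circ\vartheta)+O(1),\qquad \XX(g\circ\vartheta)=\om\big((Yg)\circ\vartheta+o(1)\big)\ \text{ as }|z|\to\infty.
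\end{equation}

\medskip
\paragraph{\bf Step 1} We construct a function $V_j$ for each Morse set $M_j$. The vectors $(\int F\md\pi,\int\bar F\md\pi)$, with $\pi$ invariant and carried by $M_j$, form a compact convex subset of $\R^{d+1}$ that avoids $0$. Hence there is $(\xi,\xi_0)$ such that $u=\xi\cdot F+\xi_0\bar F$ satisfies $\int u\,\md\pi\le-4$ for all these $\pi$.

Limits of occupation measures are invariant. So for large $T$ we have $T^{-1}\int_0^Tu\circ\varphi_t\,\md t<-3$ on $M_j$, and hence on a neighbourhood $N_j$ of $M_j$. We take the $N_j$ disjoint. The $C^2$ function $g=\int_0^T(1-t/T)\,u\circ\varphi_t\,\md t$ satisfies
$$
u+Yg=\frac1T\int_0^Tu\circ\varphi_t\,\md t.
$$
Therefore $V_j=\xi\cdot\log z+\xi_0\log(1+|z|)+g\circ\vartheta$ is admissible, and $\XX V_j\le-\om$ when $|z|$ is large and $\vartheta(z)\in N_j$.

Choose smooth $\chi_j:\De\to[0,1]$, supported in $N_j$ and equal to $1$ on an open neighbourhood $N_j'$ of $M_j$. Put $\chi_0=1-\sum_{j\geq1}\chi_j$, $V_0=0$ and $S=\De\setminus\bigcup_jN_j'$.

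\medskip
\paragraph{\bf Step 2} We find $e\in C^2(\De)$ and $c_1>0$ such that
\begin{equation}\label{conley}
\XX(e\circ\vartheta)\le-c_1\om\,\one_S(\vartheta)\quad\text{for large }|z|.
\end{equation}
By Conley's theory \cite[Chapter II]{Con78}, there are finitely many attractor--repeller pairs $(A_l,A_l^*)$ with $\bigcap_l(A_l\cup A_l^*)=\bigcup_jM_j$. For each pair there is a continuous $e_l:\De\to[0,1]$ with $e_l^{-1}(0)=A_l$ and $e_l^{-1}(1)=A_l^*$ that is strictly decreasing along all other orbits.

The average $\bar e_l=\int_0^1e_l\circ\varphi_t\,\md t$ has the same level sets $0$ and $1$. Off these sets, $Y\bar e_l=e_l\circ\varphi_1-e_l<0$. By compactness, $S\subset\bigcup_l\{3\de<\bar e_l<1-3\de\}$ for some $\de>0$. Replace $e_l$ in the average by a smooth uniform approximation. This yields $\tilde e_l\in C^2(\De)$ and $c_1>0$ with
$$
Y\tilde e_l\le-2c_1\ \text{ on }\{\de\le\tilde e_l\le1-\de\},\qquad S\subset\bigcup_l\{2\de\le\tilde e_l\le1-2\de\}.
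$$
Let $\zeta$ be smooth and non-decreasing, with $\zeta'=0$ outside $(\de,1-\de)$ and $\zeta'=1$ on $[2\de,1-2\de]$. By \eqref{angular} applied to each $\tilde e_l$, the function $e=\sum_l\zeta(\tilde e_l)$ satisfies \eqref{conley}.

\medskip
\paragraph{\bf Step 3} For $B>0$ define
$$
\Phi=\sum_{j=0}^k(\chi_j\circ\vartheta)\,\Phi_{V_j}+B\,e\circ\vartheta.
$$
In the product rule for $\LL$ the cross terms are bounded, because $D_i\Phi_{V_j}$ and $(1+|z|)\pa_i(\chi_j\circ\vartheta)$ are bounded. By Proposition \ref{main} and \eqref{angular}, $\LL$ applied to the sum is at most $K_3\om-c\,\Om^\alpha$ everywhere, for some constant $K_3$. Take $B=K_3/c_1$.

If $|z|$ is large and $\vartheta(z)\in S$, then \eqref{conley} cancels the term $K_3\om$. If $|z|$ is large and $\vartheta(z)\in N_j'$, then the sum equals $\Phi_{V_j}$ near $z$, while $\XX V_j+\om\le0$ and $\XX(e\circ\vartheta)\le0$ at $z$. Where $|z|$ is bounded, so is $\om$. In all three cases \eqref{goal} holds.
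\end{proof}

\section{\bf QSD: existence, uniqueness and convergence}\label{qsd}

\subsection{Compactness and the spectral gap}

The next result is stated so as to apply also to Markov chains.

\begin{thm}\label{abstract}
Let $Z_t$ be a right-continuous strong Markov process with lifetime $\tau$ on $E=\UU$ or $E=\{1,2,\dots\}^d$, satisfying {\bf(P1)}--{\bf(P2)} on $E$. Suppose that there is a function $\Xi\ge0$ with compact sublevel sets such that
\begin{equation}\label{occ}
\sup_{z\in E}\E^z\int_0^{t\wedge\tau}\Xi(Z_s)\,\md s<\infty,\quad\forall t>0.
\end{equation}
Then the conclusions of Theorem \ref{A} hold on $E$, except possibly that $\la_1=0$. If $\P^z[\tau<\infty]>0$ for all $z$, then $\la_1>0$.
\end{thm}
\begin{proof}
{\bf Step 1.} We show that $P_t$ is compact. Let $T_R$ be the entrance time of $\KK_R=\{\Xi\le R\}$. By \eqref{occ},
$$
\sup_z\P^z[T_R\wedge\tau>t/2]\le K(t)/R.
$$
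By the strong Markov property, $P_t$ is therefore the limit in operator norm, as $R\to\infty$, of the operators
$$
g\mapsto\E^\bullet\big[P_{t-T_R}g(Z_{T_R});\,T_R\le t/2,\ T_R<\tau\big].
$$
Each of them factors through the map $g\mapsto(P_sg(y))_{s,y}\in C([t/2,t]\times\KK_R)$, which is compact by {\bf(P2)}. Hence $P_t$ is compact.

\medskip
{\bf Step 2.} We construct the principal eigenvectors of $P=P_1$. If $\KK$ is compact with non-empty interior, then $P\one_\KK\ge c\one_\KK$ by {\bf(P1)}--{\bf(P2)}. So the spectral radius $\varrho$ of $P$ is positive. The Kre\u{\i}n--Rutman theorem \cite{KR50} states that a compact positive operator with positive spectral radius, on a Banach space with a generating cone, has this radius as an eigenvalue with a non-negative eigenvector, and that the same is true of its adjoint. Let $h$ and $\mu_1$ be these eigenvectors.

By {\bf(P1)}--{\bf(P2)}, $h$ is continuous and positive. If bounded functions $g_n$ decrease to $0$, then $Pg_n\to0$ pointwise, and hence uniformly by compactness. Thus $\mu_1(g_n)=\varrho^{-1}\mu_1(Pg_n)\to0$, and $\mu_1$ is a finite measure. It is equivalent to the measures in {\bf(P1)}. Normalize so that $\mu_1(1)=\mu_1(h)=1$.

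\medskip
{\bf Step 3.} We show that $\varrho$ is simple and dominant. Let $Pg=\varsigma g$ with $g\ne0$ and $|\varsigma|=\varrho$. Then $P|g|\ge|Pg|=\varrho|g|$, and integration against $\mu_1$ shows that equality holds at some point. By {\bf(P1)}, $g$ has constant argument almost everywhere. Since $g=Pg/\varsigma$, it follows that $\varsigma=\varrho$ and that $g$ is a multiple of a positive function. In particular $\mu_1(g)\ne0$.

Hence the compact operator $P$, restricted to the invariant subspace $\{g:\mu_1(g)=0\}$, has spectral radius less than $\varrho$. So $\varrho^{-n}P^n$ converges geometrically to the projection $g\mapsto\mu_1(g)h$. This projection commutes with every $P_t$. Therefore $P_th=e^{-\la_1t}h$ and $\mu_1P_t=e^{-\la_1t}\mu_1$, where $\la_1=-\log\varrho\ge0$, and for some $\rho>0$,
$$
\|e^{\la_1t}P_tg-\mu_1(g)h\|_\infty\le Ke^{-\rho t}\|g\|_\infty,\quad\forall t\geq0.
$$

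\medskip
{\bf Step 4.} Step 3 shows that $\mu_1$ is a QSD. For any probability measure $\nu$ we have $\nu P_t1\ge e^{-\la_1t}\nu(h)/\|h\|_\infty$. Applying the last estimate to $g-\mu_1(g)$ gives
$$
\Big|\frac{\nu P_tg}{\nu P_t1}-\mu_1(g)\Big|\le\frac{2K\|h\|_\infty}{\nu(h)}e^{-\rho t}\|g\|_\infty.
$$
This is the convergence statement, and it implies uniqueness. Finally, $\la_1=0$ would mean $\P^{\mu_1}[\tau=\infty]=1$.
\end{proof}

\subsection{Non-existence}

\begin{prop}\label{none}
Assume {\bf(H1)}, \eqref{hom} and $\sigma=0$. Suppose that $F$ vanishes at some point of $\De$. Then for every $\eta>0$ there is a locally Lipschitz $\tilde f$ with $|\tilde f-f|\le\eta(1+|z|)^m$ such that the system with growth rates $\tilde f$ has no QSD.
\end{prop}
\begin{proof}
Choose $v\in\De\cap\UU$ close to a zero of $F$, and $0<\de<\min_iv_i$, so that $|F(\theta)|\le\eta/2$ when $|\theta-v|\le2\de$. Let $\one=(1,\dots,1)$ and $\tilde f=(1-\chi)f+\chi\one$. Here $\chi$ is a smooth cutoff, equal to $1$ on
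$$
\mathcal C=\big\{z:|z|\ge R,\ \big|z/|z|-v\big|\le\de\big\},
$$
and supported in the corresponding set with $R/2$ and $2\de$ in place of $R$ and $\de$. For large $R$ we have $|\tilde f-f|\le\eta(1+|z|)^m$.

Start the new process at $sv$ with $s\ge2R$. As long as $|e^{-t}Z_t-sv|\le\de s/4$, the process stays in $\mathcal C$. Up to the time at which this inequality fails, $e^{-t}Z_t$ is thus a martingale with total quadratic variation at most $2\ol\ga s$. By Doob's inequality, the inequality ever fails with probability at most $K/(\de^2s)$. Hence $\P^{sv}[\tau=\infty]>0$ for large $s$, and Lemma \ref{absorb} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

Under the assumptions of Theorem \ref{A} or Theorem \ref{C}, Proposition \ref{main} or Proposition \ref{glue} gives a bounded $\Phi$ satisfying \eqref{goal}. Apply It\^o's formula up to the exit time from a compact set, and let this set increase to $\UU$. This yields
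$$
c\,\E^z\int_0^{t\wedge\tau}\Om^\alpha(Z_s)\,\md s\le2\|\Phi\|_\infty+Kt,\quad\forall z\in\UU.
$$
Theorem \ref{abstract} with $\Xi=\Om^\alpha$, together with Lemma \ref{absorb}, proves Theorems \ref{A} and \ref{C}.

We turn to Theorem \ref{B}. Condition \eqref{ker} says that the compact convex set $C\De$ avoids $0$. By separation, there is $\xi\in\R^d$ such that
\begin{equation}\label{xi}
\xi\cdot Cz\ge|z|,\quad\forall z\in\ol\UU.
\end{equation}
Let $\eta=1/(2|\xi|)$, and let $f$ satisfy \eqref{close}. Then {\bf(H2)} holds with $\om=1+|z|$. For $V=2\xi\cdot\log z$ we have
$$
\XX V=2\xi\cdot f\le2\xi\cdot r-2|z|+(1+|z|)=2\xi\cdot r+2-\om.
$$
So {\bf(H3)} holds, and Theorem \ref{A} gives part (1). Part (2) is Proposition \ref{none} with $m=1$ and $F(\theta)=-C\theta$. \qed

\section{\bf Systems without self-limitation}\label{small}

In this section we prove Theorem \ref{D}. Here $\Om=1+|z|+\sum_iz_i^{-1}$, all integrals are taken with respect to $\mm$, and constants do not depend on $\ep\in(0,1]$. The generator is $\XX+\ep\AA$ with $\AA=\frac12\sum_i\ga_iz_i\pa^2_{ii}$. Put
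$$
Q(u,v)=\frac12\sum_i\ga_iz_i\,\pa_iu\,\pa_iv,\qquad\EE(u,v)=\int Q(u,v),
$$
and write $Q(u)=Q(u,u)$. Since $c_{ii}=0$, the vector field $\XX$ preserves $\mm$. Hence, if $u$ or $v$ has compact support,
$$
\int u\,\XX v=-\int v\,\XX u,\qquad\int u\,\AA v=-\EE(u,v).
$$
Hardy's inequality in each variable gives, for compactly supported $u\in H^1$,
\begin{equation}\label{hardy}
\int u^2\sum_iz_i^{-1}\le K\EE(u).
\end{equation}
We fix $V=\xi\cdot\log z$ with $\xi$ as in \eqref{xi}, so that $\XX V\le K-|z|$.

\subsection{Estimates of the QSD}

\begin{lem}\label{compact}
A family of functions on which $\EE(u)+\int\Om^{1/2}u^2$ is bounded is relatively compact in $L^1(\mm)\cap L^2(\mm)$.
\end{lem}
\begin{proof}
On compact subsets of $\UU$ this is Rellich's theorem. On $\{\Om>R\}$ the $L^2$ norms are $O(R^{-1/4})$. Since $\Om\ge\exp(\max_i|\log z_i|)$, we have $\int\Om^{-1/2}<\infty$. By the Cauchy--Schwarz inequality, the $L^1$ norms on $\{\Om>R\}$ also tend to $0$ uniformly as $R\to\infty$.
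\end{proof}

\begin{lem}\label{apriori}
The measure $\mu_\ep$ is proportional to $w_\ep\mm$, where $w_\ep\ge0$, $\|w_\ep\|_{L^2(\mm)}=1$, and the following hold.
\begin{gather}
\EE(w_\ep)\le\frac{\la_\ep}\ep,\qquad\int w_\ep^2\sum_iz_i^{-1}\le K\frac{\la_\ep}\ep,\qquad\int\Om^{1/2}w_\ep^2\le K\Big(1+\frac{\la_\ep}\ep\Big),\label{e1}\\
\int\frac{|z|\,w_\ep^2}{1+V^2/k^2}\le K+Kk\la_\ep,\quad\forall k\ge1,\label{e2}\\
\int w_\ep\,(\XX\phi+\ep\AA\phi+\la_\ep\phi)=0,\quad\forall\phi\in C_c^\infty(\UU).\label{e3}
\end{gather}
\end{lem}
\begin{proof}
Exhaust $\UU$ by increasing smooth connected domains $\UU_n\Subset\UU$. Let $u=u_n\ge0$ be the principal Dirichlet eigenfunction in $\UU_n$ of the adjoint operator:
$$
-\XX u+\ep\AA u=-\la u,\qquad\|u\|_{L^2(\mm)}=1,\qquad\la=\la^{(n)}.
$$
Extend $u$ by zero. Multiplication by $u$ gives $\ep\EE(u)=\la$. Together with \eqref{hardy}, this gives the first two bounds in \eqref{e1} for $(u,\la)$.

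Next multiply by $2G_ku$, where $G_k=k\arctan(V/k)$. We obtain
$$
\int u^2\XX G_k=2\ep\,\EE(u,G_ku)-2\la\int G_ku^2.
$$
Since $|G_k|\le2k$ and $Q(G_k)\le K\sum_iz_i^{-1}$, inequality \eqref{hardy} yields $|\EE(u,G_ku)|\le Kk\,\EE(u)$. So the right-hand side is at most $Kk\la$ in absolute value. On the other hand,
$$
\XX G_k\le K-\frac{|z|}{1+V^2/k^2}.
$$
This proves \eqref{e2} for $(u,\la)$. The third bound in \eqref{e1} follows from the case $k=1$, the second bound, and the inequality $1+V^2\le K\Om^{1/2}$.

The eigenvalues $\la^{(n)}$ decrease to some $\la'$. By Lemma \ref{compact}, a subsequence of $u_n$ converges in $L^1\cap L^2$ to some $w_\ep$. By lower semicontinuity, \eqref{e1}--\eqref{e3} hold with $\la'$ in place of $\la_\ep$.

Let $P^{(n)}_t$ be the semigroup killed outside $\UU_n$. For bounded $g$ we have $\int u_nP^{(n)}_tg=e^{-\la^{(n)}t}\int u_ng$, and $P_t^{(n)}g\to P_tg$ boundedly and pointwise. Hence $w_\ep\mm$, once normalized, is a QSD with rate $\la'$. By the uniqueness in Theorem \ref{B}, it equals $\mu_\ep$, and $\la'=\la_\ep$.
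\end{proof}

\subsection{Proof of Theorem \ref{D}}

{\bf Step 1.} We show that $\la_\ep\le\ep\Lambda$. Let $h$ be the bounded positive eigenfunction from the proof of Theorem \ref{abstract}. It is a smooth solution of $\XX h+\ep\AA h=-\la_\ep h$. Let $w\in\II$. Put $\chi_n=\chi(n^{-1}\log z)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ near $0$. Then $|\XX\chi_n|+Q(\chi_n)\le K\Om/n$.

Set $\phi=\chi_nw$ and $g=\log(h+\de)$, and multiply the equation by $\phi^2/(h+\de)$. We have
$$
Q\Big(h,\frac{\phi^2}{h+\de}\Big)=2\phi\,Q(g,\phi)-\phi^2Q(g)\le Q(\phi).
$$
Using also $\XX w=0$, we find
$$
\la_\ep\int\frac{h}{h+\de}\,\phi^2\le\int g\,w^2\XX(\chi_n^2)+\ep\,\EE(\chi_nw).
$$
The function $g$ is bounded and $\int\Om w^2<\infty$. Letting $n\to\infty$ and then $\de\to0$ gives $\la_\ep\int w^2\le\ep\EE(w)$, as claimed. In particular $\Lambda>0$.

\medskip
{\bf Step 2.} Suppose that $\la_\ep/\ep\to\ell<\infty$ along a sequence $\ep\to0$. By \eqref{e1} and Lemma \ref{compact}, a subsequence of $w_\ep$ converges in $L^1\cap L^2$ to some $w\ge0$ with
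$$
\|w\|_{L^2(\mm)}=1,\qquad\EE(w)\le\ell,\qquad\int w^2\sum_iz_i^{-1}<\infty.
$$
Since $\la_\ep\to0$, \eqref{e3} gives $\XX w=0$. Letting $\ep\to0$ and then $k\to\infty$ in \eqref{e2} gives $\int|z|w^2<\infty$. Thus $w\in\II$ and $\Lambda\le\ell$.

Together with Step 1, this proves part (1). It also shows that, when $\Lambda<\infty$, every sequence $\ep\to0$ has a subsequence along which $w_\ep$ converges in $L^1(\mm)$ to a non-negative minimizer.

\medskip
{\bf Step 3.} We prove part (2). The function $H=\sum_ip_i(z_i-z_i^*\log z_i)$ has compact sublevel sets in $\UU$, and
$$
\XX H=-(z-z^*)\cdot\operatorname{diag}(p_i)\,C\,(z-z^*)=0.
$$
So $\chi(H)\in\II$ for every $\chi\in C_c^\infty(\R)$, and $\Lambda<\infty$. By Step 2, it remains to show that the non-negative minimizer is unique and positive a.e.

Let $\mathcal M$ be the null space of the non-negative quadratic form $\EE(w)-\Lambda\int w^2$ on $\II$. If $w\in\mathcal M$, then $w^\pm\in\mathcal M$, and $\EE(w,v)=\Lambda\int wv$ for all $v\in\II$.

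Take $w\ge0$ in $\mathcal M$ and $v=\phi^2/(w+\de)\in\II$, where $\phi=\chi(H)$. With $g_\de=\log(1+w/\de)$, the inequality $\EE(w,v)\ge0$ gives
$$
\int\phi^2Q(g_\de)\le2\int\phi\,Q(g_\de,\phi),\quad\text{and hence}\quad\int\phi^2Q(g_\de)\le4\EE(\phi).
$$
Thus $\nabla g_\de$ is bounded in $L^2_{loc}(\UU)$, uniformly in $\de$. If $w$ vanishes on a set of positive measure, then so does $g_\de$, and Poincar\'e's inequality bounds $g_\de$ in $L^2_{loc}(\UU)$. Letting $\de\to0$ forces $w=0$.

Applying this to $w^\pm$, we see that every non-zero element of $\mathcal M$ is a.e. positive or a.e. negative. No two such elements are orthogonal, so $\dim\mathcal M=1$. \qed

\section{\bf Applications}\label{app}

\subsection{Diffusion models}

Theorem \ref{B} applies almost surely to any random interaction matrix whose law has a density. Here are some structured examples.

\begin{ex}[Food chains]\rm
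Let $C$ be tridiagonal, with $c_{i,i+1}>0>c_{i+1,i}$ and $c_{ii}\ge0$. Its leading principal minors satisfy
$$
\de_k=c_{kk}\de_{k-1}+|c_{k-1,k}c_{k,k-1}|\,\de_{k-2},\qquad\de_0=1,\quad\de_1=c_{11}.
$$
Hence $\det C>0$ if $d$ is even or $c_{11}>0$, and Theorem \ref{B} applies. A suitable weighted total population has at most linear drift, so $\tau$ is the first extinction time.

The case $d=2$, $c_{11}=c_{22}=0$, $r_1>0>r_2$ is Volterra's predator--prey system, and Theorem \ref{D}(2) applies as well. This system has no Lyapunov function of the kind required in \cite{HQSY}, since the prey grows without bound when the predator is absent.
\end{ex}

\begin{ex}[Mutualism of any strength]\label{mutual}\rm
Let $d=2$, $r_1,r_2>0$, $c_{11}=c_{22}=1$ and $c_{12}=c_{21}=-a$. By Theorem \ref{B}, there is a unique QSD for every $a\ne1$.

For $a=1$ there is none. Indeed, $\LL|z|=r\cdot z-(z_1-z_2)^2$, so the process does not explode. The function $u=1/z_1+1/z_2$ satisfies
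$$
\LL u\le-\min_ir_i\,u+\max_i\ga_i\,u^2.
$$
Thus $u(Z_t)$ is a supermartingale while it is small. If it starts small enough, it stays small forever with positive probability. Lemma \ref{absorb} applies.
\end{ex}

\begin{ex}[Rosenzweig--MacArthur model]\rm
With all parameters positive, let
$$
f_1=r_1-c_{11}z_1-\frac{a_1z_2}{1+z_1},\qquad f_2=-r_2+\frac{a_2z_1}{1+z_1}.
$$
The predator has a bounded growth rate and no self-limitation. Nevertheless {\bf(H2)}--{\bf(H3)} hold with $\om=1+z_1+\frac{1+z_2}{1+z_1}$ and $V=k\log z_1$ for large $k$. So Theorem \ref{A} applies, for all parameter values and any noise satisfying {\bf(H1)}.
\end{ex}

\begin{cor}[Two species]\label{planar}
Let $d=2$, and assume {\bf(H1)} and \eqref{hom}. If $F$ has no zero on $\De$, then the conclusions of Theorem \ref{A} hold. If $F$ has a zero and $\sigma=0$, then for every $\eta>0$ some perturbation of $f$ of size at most $\eta(1+|z|)^m$ has no QSD.
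\end{cor}
\begin{proof}
The second statement is Proposition \ref{none}. Suppose that $F$ has no zero. The flow at infinity lives on an interval. Its equilibria are covered by finitely many disjoint compact sets: $\{F_1=F_2>0\}$, $\{F_1=F_2<0\}$, and each endpoint at which $F_1\ne F_2$.

Cut the interval at finitely many non-equilibrium points so that each piece meets exactly one of these sets. In each piece, take the smallest interval containing its equilibria. Suitably ordered, these intervals form a Morse decomposition. Invariant measures are carried by equilibria, so none of the Morse sets carries a neutral one. Theorem \ref{C} applies.
\end{proof}

\subsection{Individual-based models}

Let $N_t$ be a Markov chain on $E=\{1,2,\dots\}^d$ that jumps from $n$ to $n+v$ at rate $q_v(n)\ge0$, for $v\in\{-1,0,1\}^d\setminus\{0\}$. Assume that each $q_v$ is a polynomial of degree at most two that is divisible by $n_i$ whenever $v_i\ne0$. The per-capita birth and death rates
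$$
\beta_i(n)=\frac1{n_i}\sum_{v_i=1}q_v(n),\qquad\de_i(n)=\frac1{n_i}\sum_{v_i=-1}q_v(n)
$$
are then affine, and we write $\beta-\de=r-Cn$. Let $\tau$ be the time at which the chain leaves $E$ or explodes.

\begin{thm}\label{chain}
Suppose that $N_t$ is irreducible on $E$, that it can leave $E$, and that $C$ satisfies \eqref{ker}. Then the conclusions of Theorem \ref{A} hold for $N_t$.
\end{thm}

This covers, for instance, the classical network $X\to2X$, $X+Y\to2Y$, $Y\to\emptyset$.

\begin{proof}
Property {\bf(P1)} is irreducibility, and {\bf(P2)} follows from the backward equation. It suffices to verify \eqref{occ}.

\medskip
\paragraph{\bf Step 1} Fix $k_0\in\N$ and $\eta>0$, and let
$$
A_i=\{n\in E:n_i\le k_0,\ \de_i(n)\ge\eta|n|,\ |n|\ge R\}.
$$
We claim that, for large $R$,
\begin{equation}\label{Ai}
\sup_{n\in E}\E^n\int_0^\tau|N_t|\one_{A_i}(N_t)\,\md t<\infty.
\end{equation}
Start at $n\in A_i$ and put $M=|n|$. There is $\eta'\in(0,\frac12)$, independent of $n$, such that $\de_i\ge\eta M/2$ and $\beta_i\le KM$ on the ball of radius $\eta'M$ around $n$. Let $S$ be the minimum of $\tau$, $s_0/M$ and the exit time from this ball.

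Before $S$ the total jump rate is at most $KM^2$. If the constant $s_0$ is small, the compensator of $N_t-n$ is thus at most $\eta'M/2$ in norm, and the martingale part has variance $O(M)$. By Doob's inequality, the chain leaves the ball by time $S$ with probability $O(1/M)$.

Up to time $S$, the coordinate $N^i$ can be coupled to stay below a linear birth and death process started at $k_0$, with individual birth rate $KM$ and death rate $\eta M/2$. That process dies out by time $s_0/M$ with a probability $p_0>0$ independent of $M$. Hence $\P^n[S=\tau]\ge p_0/2$ if $R$ is large. Also $\int_0^S|N_t|\,\md t\le2s_0$. Restarting at the successive returns to $A_i$ bounds the expectation in \eqref{Ai} by $4s_0/p_0$.

\medskip
\paragraph{\bf Step 2} Let $l(0)=-1$ and $l(k)=\sum_{j=1}^{k-1}1/j$ for $k\ge1$. For $k\ge1$,
$$
k\big(l(k+1)-l(k)\big)=1,\qquad\big|k\big(l(k)-l(k-1)\big)-1\big|\le2/k.
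$$
Put $V(n)=\sum_i\xi_i\,l(n_i)$, with $\xi$ as in \eqref{xi}, and let $\LL$ be the generator of the chain. The jumps of $V$ are bounded, and on $E$,
$$
\LL V\le K-|n|+K\sum_i\frac{\de_i(n)}{n_i},\qquad\sum_vq_v(n)\big(V(n+v)-V(n)\big)^2\le K|n|.
$$
Let $\Phi=\arctan(\kappa V)$. For bounded $u$ we have $|\arctan''(s+u)|\le K/(1+s^2)$. Taylor's formula therefore gives, for small $\kappa>0$,
$$
\LL\Phi\le\frac{\kappa}{1+\kappa^2V^2}\Big(K-\frac34|n|+K\sum_i\frac{\de_i(n)}{n_i}\Big).
$$
Choose $k_0$ large and $\eta$ small, and then $R$ as in Step 1. Then the last term in the parentheses is at most $\frac14|n|+K+K|n|\sum_i\one_{A_i}$. Since $|V|\le K\log(2+|n|)$, we get
$$
\LL\Phi\le K+K|n|\sum_i\one_{A_i}-\frac{c\,|n|}{\log^2(2+|n|)}.
$$
Dynkin's formula, localized to finite sets, and \eqref{Ai} now give \eqref{occ} with $\Xi(n)=|n|/\log^2(2+|n|)$. Theorem \ref{abstract} completes the proof.
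\end{proof}

\end{document}
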